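\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{prob}{Problem}
\def\calE{\mathcal{E}}
\def\calB{\mathcal{B}}
\def\code{\mathit{code}}
\def\emptyset{\varnothing}

\title{The Complexity of Inference-Based Diagnosis\\ and Control for Discrete Event Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider the inference-based architecture of Kumar and Takai for decentralized diagnosis and control. In this architecture, each site reasons about the ambiguities of the other sites up to a nesting level $N$. We show that it is undecidable whether some finite level suffices, already for two sites. For a fixed family of sites, each observing at least two events, the problem is decidable if and only if one site sees all the observable events. We also determine the complexity of checking a given level $N$. With two sites, it is PSPACE-complete for $N$ in unary and EXPSPACE-complete for $N$ in binary. With three or more sites, it is EXPSPACE-complete and 2EXPSPACE-complete respectively.
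\end{abstract}

\section{Introduction}

A discrete event system is commonly described by a finite automaton, called the \emph{plant}. In a \emph{decentralized} decision problem, $n$ sites watch the plant, each through its own set of events, and their local verdicts are fused into one binary decision. In \emph{diagnosis}, the decision is whether a fault has occurred. In \emph{control}, it is whether an event must be disabled.

The simplest architectures require that, in each relevant situation, some site is sure of the answer. This leads to \emph{coobservability}~\cite{RW92,YL02} and \emph{codiagnosability}~\cite{DLT00,QK06}. A site that is not sure can still be useful. It may notice that whenever the right answer is ``no'', another site will be sure of it. It can then safely say ``yes'' with a lower priority~\cite{YL04,WYL07}.

R.~Kumar and S.~Takai turned this reasoning into a hierarchy. Each site attaches an \emph{ambiguity level} to its verdict, and the least ambiguous verdict wins. Solvability with $N$ levels of inference is characterized by \emph{$N$-inference observability} for control~\cite{KT07} and by \emph{$N$-inference diagnosability} for diagnosis~\cite{KT09,TK17}. The architectures above form the first two levels.

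\medskip

For a given $N$, these conditions involve only regular languages and can be tested. A designer, however, is not given $N$, and first needs to know whether \emph{some} level works. No single level suffices for all plants~\cite{TK24}, and trying $N=0,1,2,\dots$ terminates only on positive instances. K.~Ritsuka and K.~Rudie~\cite{RR} point out that, unlike the earlier architectures, this one lacks a computable characterization of solvability.

The undecidability results known to us concern other settings. In~\cite{Tri04,ST02} the fusion site receives the complete local observations, and X.~Yin~\cite{Yin26} studies general decision-making over finite alphabets. To our knowledge, the question has remained open for inference, where each individual level is decidable.

The cost of testing one level is understood at the bottom of the hierarchy. When $n$ is part of the input, coobservability is PSPACE-complete by K.~Rohloff \emph{et al.}~\cite{RYL03}, and so is codiagnosability by F.~Cassez~\cite{Cas12}. We know of no lower bound that accounts for $N$.

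\paragraph{Our Contribution.}
We answer both questions, for diagnosis and for control. The existence of a sufficient level is undecidable for two sites, and we classify the fixed architectures in which every site observes at least two events. For a given level we prove matching upper and lower bounds, whether $N$ is fixed, unary or binary. When $N$ is part of the input, the third site costs one exponential and further sites do not change the complexity class.

Several ingredients come from earlier work. Our algorithm extends the product of copies of the plant used in~\cite{QK06,Cas12} from a star to a tree. The reduction for fixed $N$ follows~\cite{RYL03,Cas12} in assigning to each site one automaton of an intersection problem. The bound for three sites uses the halving recursion of W.~Savitch~\cite{Sav70}. The link between tilings and unbounded iteration is classical, see for instance~\cite{Kari92}.

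\paragraph{Organisation of the Paper.}
Section~\ref{sec-prelim} fixes notation and recalls the problems we reduce from. Section~\ref{sec-inf} defines the inference problems and characterizes each level by trees of words. Section~\ref{sec-given} gives the complexity of checking a level. Section~\ref{sec-some} contains the undecidability results.

\section{Preliminaries}\label{sec-prelim}

\subsection{Plants and Architectures}
A DFA is a deterministic finite automaton, possibly with a partial transition function. A \emph{plant} $G$ is a DFA over an alphabet $\Sigma$ in which all states are accepting, so its language $L(G)$ is prefix-closed.

An \emph{architecture} is a family $\calE=(\Sigma_1,\dots,\Sigma_n)$ of subsets of $\Sigma$, with $n\geq 2$. Site $i$ \emph{observes} the events of $\Sigma_i$, and the projection $\pi_i$ erases all other events. Events outside $\Sigma_o=\bigcup_i\Sigma_i$ are \emph{unobservable}. Site $i$ \emph{confuses} two words if they have the same image under $\pi_i$. For $X\subseteq\Sigma^*$ we let
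\[
C(X)=\bigcap_{i=1}^n\pi_i^{-1}(\pi_i(X)).
\]
This is the set of words that every site confuses with some word of $X$.

\subsection{Three Hard Problems}

\begin{theorem}[D.~Kozen, \cite{Koz77}]\label{thm-kozen}
Given DFA $A_1,\dots,A_n$, deciding whether $\bigcap_j L(A_j)\neq\emptyset$ is PSPACE-complete.
\end{theorem}

Next, let $I,J\subseteq\Gamma^*$ and $R\subseteq(\Gamma\times\Gamma)^*$ be given by DFA. We view $R$ as a relation between words of equal length. A \emph{chain of length $m$} is a sequence $c_0,\dots,c_m$ with $c_0\in I$, $c_m\in J$ and $(c_j,c_{j+1})\in R$ for all $j<m$. The following lemma is the standard corridor tiling reduction~\cite{Chl86}, read column by column.

\begin{lemma}\label{lem-chain}
Let $M$ be a deterministic one-tape Turing machine that uses at most $s>|x|$ cells on input $x$. From $M$ and $x$ one can compute $I,J,R$ in polynomial time so that, for every $m\geq s$, $M$ accepts $x$ iff there is a chain of length $m$.
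\end{lemma}
\begin{proof}
We may assume that $M$ starts on cell $0$ of a blank tape and writes $x$ itself. We may also assume that it moves at each step, never goes left of cell $0$, and accepts on cell $0$.

A letter of $\Gamma$ describes one cell during one step. It gives the content before and after the step, including the state if the head is present, and the signals crossing the two borders. A signal is either empty or a state with a direction. There are three kinds of letters: a cell without the head stays idle; the head performs its transition and leaves through one border; or the head enters a cell through one border. A \emph{column} is a nonempty word in which successive contents match.

Let $I$ consist of the columns that start with the initial state on a blank, end with the accepting state, and have no left signals. Let $(c,c')\in R$ if $c'$ is a column that starts with a plain blank and whose left signals are the right signals of $c$. Let $J$ consist of the words without right signals. By induction on time, a chain of length $m$ is exactly the space-time diagram of an accepting computation on cells $0,\dots,m$. \qed
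\end{proof}

A \emph{tiling system} is a finite set of tiles with a horizontal and a vertical compatibility relation. By compactness, it tiles the plane iff it tiles every finite square.

\begin{theorem}[R.~Berger, \cite{Ber66}]\label{thm-berger}
The set of tiling systems that do not tile the plane is complete for the recursively enumerable (r.e.) sets.
\end{theorem}

\section{Inference Problems}\label{sec-inf}

\subsection{Rounds of Inference}
Suppose that the sites must answer ``yes'' on a language $P$ and ``no'' on a language $Q$. Following~\cite{KT07}, let $P_0=P$, $Q_0=Q$ and
\begin{equation}\label{eq-round}
P_{k+1}=P_k\cap C(Q_k),\qquad Q_{k+1}=Q_k\cap C(P_k).
\end{equation}
A word is removed as soon as some site can tell it from all remaining words of the opposite class. The sets $P_k$ and $Q_k$ decrease with $k$ and are monotone in $(P,Q)$.

\subsection{Diagnosis and Control}
A \emph{diagnosis instance} consists of a plant $G$ without deadlocks, an architecture, and an unobservable fault event $f$. Let $H$ be the set of words of $L(G)$ without $f$. For $\Delta\in\mathbb N$, let $F^\Delta$ be the set of words of $L(G)$ with at least $\Delta$ events after the first $f$. Applying~\eqref{eq-round} to $(F^\Delta,H)$ gives sets $F^\Delta_k$ and $H^\Delta_k$, which decrease with $\Delta$.

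\begin{definition}[Inference Diagnosability~\cite{TK17}]
The instance is \emph{$N$-inference diagnosable} if, for some $\Delta$, we have $F^\Delta_{N+1}=\emptyset$ or $H^\Delta_{N+1}=\emptyset$.
\end{definition}
The earlier version of~\cite{KT09} requires $F^\Delta_{N+1}=\emptyset$, which is codiagnosability when $N=0$. All our proofs apply to both versions.

A \emph{control instance} consists of a plant $G$, an architecture, a prefix-closed language $K\subseteq L(G)$ given by a DFA, and a set of controllable events for each site. For a controllable event $\sigma$, let
\[
D(\sigma)=\{w\in K\mid w\sigma\in L(G)\setminus K\},\qquad E(\sigma)=\{w\in K\mid w\sigma\in K\}.
\]
We apply~\eqref{eq-round} to this pair, using only the sites that control $\sigma$.

\begin{definition}[Inference Observability~\cite{KT07}]
The instance is \emph{$N$-inference observable} if, for every controllable $\sigma$, we have $D_{N+1}(\sigma)=\emptyset$ or $E_{N+1}(\sigma)=\emptyset$.
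\end{definition}

We call an instance \emph{$N$-solvable} if it is $N$-inference diagnosable or $N$-inference observable, according to its type. Every result below holds for each of the two types separately.

\begin{prob}[Given Level]\label{prob-given}\mbox{}\\
\textsc{Inputs:} An instance and $N\in\mathbb N$.\\
\textsc{Problem:} Is the instance $N$-solvable?
\end{prob}

\begin{prob}[Some Level]\label{prob-some}\mbox{}\\
\textsc{Inputs:} An instance.\\
\textsc{Problem:} Is the instance $N$-solvable for some $N\in\mathbb N$?
\end{prob}

\subsection{A Necessary and Sufficient Condition}
Let $T_k$ be the set of words of length at most $k$ over $\{1,\dots,n\}$ in which no two consecutive letters are equal. We make $T_k$ a tree by joining $t$ and $ti$ with an edge labelled $i$. A vertex of depth less than $k$ has exactly one incident edge with each label. We have $|T_k|\leq n^{k+1}$ in general, and $|T_k|=2k+1$ when $n=2$.

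A family of words $(w_t)_{t\in T_k}$ is \emph{consistent} if $\pi_i(w_t)=\pi_i(w_{t'})$ whenever $t$ and $t'$ are joined by an edge labelled $i$. It is a \emph{$k$-witness} for $(P,Q)$ if, in addition, $w_t\in P$ for even $|t|$ and $w_t\in Q$ for odd $|t|$.

\begin{lemma}\label{lem-witness}
A word $w$ is in $P_k$ iff there is a $k$-witness for $(P,Q)$ with $w_\varepsilon=w$. The same holds with $P$ and $Q$ exchanged.
\end{lemma}
\begin{proof}
Write $W_j(t)$ for $P_j$ if $|t|$ is even, and for $Q_j$ otherwise. If $w\in P_k$, we choose words $w_t\in W_{k-|t|}(t)$ from the root downwards. Equation~\eqref{eq-round} provides a suitable word for each child.

Conversely, take a $k$-witness. We show by induction on $j$ that $w_t\in W_j(t)$ whenever $|t|\leq k-j$. The case $j=0$ is the definition. If $|t|\leq k-j-1$, the induction hypothesis applies to $t$ and to its $n$ neighbours. Site $i$ confuses $w_t$ with the word at the $i$-neighbour of $t$, so $w_t\in W_{j+1}(t)$. Taking $j=k$ concludes the proof. \qed
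\end{proof}

\section{Checking a Given Level (Problem~\ref{prob-given})}\label{sec-given}

\subsection{The Algorithm}
Let $k=N+1$ and $T=T_k$. For an event $a$, keep only the edges of $T$ whose label $i$ satisfies $a\in\Sigma_i$. The connected components of this forest are the \emph{$a$-blocks}. A \emph{move} is a pair $(a,B)$ where $B$ is an $a$-block, and it \emph{involves} the vertices of $B$. For a sequence $z$ of moves, $z|t$ is the sequence of events of the moves that involve $t$.

\begin{lemma}\label{lem-sync}
A family $(w_t)$ is consistent iff there is a sequence $z$ of moves with $z|t=w_t$ for all $t$.
\end{lemma}
\begin{proof}
A move with an event of $\Sigma_i$ involves both ends of an $i$-edge or neither. Hence the family $(z|t)$ is consistent.

For the converse we build the tree one leaf at a time, the case of a single vertex being trivial. Let $z$ be a sequence for the current tree, and attach a leaf $t'$ to $t$ by an $i$-edge. Add $t'$ to the block of each move that involves $t$ and has its event in $\Sigma_i$. These moves spell $\pi_i(w_t)=\pi_i(w_{t'})$. Every other event $a$ of $w_{t'}$ is outside $\Sigma_i$, so $\{t'\}$ is an $a$-block. Inserting the moves $(a,\{t'\})$ at the proper places gives the required sequence. \qed
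\end{proof}

Given a DFA $A_t$ for each $t\in T$, let $\calB$ be their product over the alphabet of moves. The move $(a,B)$ executes $a$ in every $A_t$ with $t\in B$ and leaves the other components unchanged. A state is accepting if all its components are. When the $A_t$ accept $P$ and $Q$ according to the parity of $|t|$, Lemmas~\ref{lem-witness} and~\ref{lem-sync} show that $P_k\neq\emptyset$ iff $\calB$ accepts some word.

For diagnosis we must also eliminate the quantifier on $\Delta$. Let each $A_t$ be $G$ with a bit recording whether $f$ has occurred. According to the parity of $|t|$, it accepts either $F^0$, in which case we call $t$ \emph{faulty}, or $H$. The product has at most $S=(2|G|)^{|T|}$ states.

\begin{lemma}\label{lem-delay}
If $F^S_k\neq\emptyset$, then $F^\Delta_k\neq\emptyset$ for all $\Delta$. The same holds for $H$.
\end{lemma}
\begin{proof}
In either case there is an accepting path of $\calB$ on which each faulty $t$ takes part in at least $S$ moves after its fault. Fix such a $t$. Consider the state before the first of these moves and the states after each of the first $S$ of them. Two of these $S+1$ states coincide. So the path contains a cycle that comes after the fault of $t$ and involves $t$.

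For each faulty $t$, insert $\Delta$ extra copies of its cycle at the position where that cycle starts. The result is an accepting path, and it yields a $k$-witness with delay at least $\Delta$. \qed
\end{proof}

\begin{proposition}\label{prop-upper}
For instances of size $\nu$, Problem~\ref{prob-given} can be solved in nondeterministic space $O(|T_{N+1}|^2\log\nu)$.
\end{proposition}
\begin{proof}
Nondeterministic space is closed under complement, so it suffices to recognize the negative instances.

For control, guess $\sigma$ and accepting paths in the two products for $D_k(\sigma)$ and $E_k(\sigma)$. A state takes space $O(|T|\log\nu)$. A move is generated by guessing an event and a vertex and computing the block.

For diagnosis, Lemma~\ref{lem-delay} shows that the instance is negative iff $F^S_k$ and $H^S_k$ are both nonempty. For the version of~\cite{KT09}, only $F^S_k$ matters. We guess the paths as before and count, up to $S$, the moves of each faulty vertex after its fault. The counters take space $O(|T|\log S)=O(|T|^2\log\nu)$. \qed
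\end{proof}

Together with Savitch's theorem and the bounds on $|T_k|$, this gives all the upper bounds of this section.

\subsection{Port Systems}\label{sec-ports}
All our lower bounds use one intermediate formalism.

\begin{definition}[Port System]
A \emph{port} is a pair $(\delta,\gamma)$ with a tag $\delta\in\{+,-,\star\}$ and a word $\gamma\in\Gamma^*$. Its \emph{partner} is obtained by exchanging $+$ and $-$. A \emph{node} is an $n$-tuple of ports whose words have the same length. A node $y$ \emph{answers} a node $x$ at site $i$ if their $i$-th ports are partners.

A \emph{port system} is a set $X$ of nodes. We let $X_0=X$, and $X_{k+1}$ is the set of nodes of $X_k$ that are answered, at every site, by some node of $X_k$.
\end{definition}

A port tagged $\star$ imposes no constraint, since the node answers itself there. We write $\bar x$ for the node obtained by replacing each port of $x$ with its partner.

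Give each site a private copy of $\Gamma\cup\{+,-,\star\}$. The word $\code(x)$ lists the $n$ tags of $x$, then the first letters of its $n$ words, then their second letters, and so on. Each symbol is written in the copy of its site. Port systems are given by DFA accepting their codes.

\begin{lemma}\label{lem-transfer}
From a port system $X$ one can compute, in logarithmic space, a control instance and a diagnosis instance with $n$ sites. For every $N$, each of them is $N$-solvable iff $X_{N+1}=\emptyset$.
\end{lemma}
\begin{proof}
Each site observes its own copy of the alphabet. Let $p$ and $q$ be new unobservable events, and put
\[
P=\{p\,\code(x)\mid x\in X\},\qquad Q=\{q\,\code(\bar x)\mid x\in X\}.
\]
Site $i$ confuses $p\,\code(x)$ with $q\,\code(\bar y)$ iff $y$ answers $x$ at site $i$. By induction, $P_k$ and $Q_k$ are given by the same formulas with $X_k$ in place of $X$. In particular, each of them is empty iff $X_k$ is.

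Both plants start in a state from which $p$ and $q$ lead to two copies of the DFA for $X$. In the second copy, $+$ and $-$ are exchanged.

\emph{Control.} Add an event $\sigma$ that leads from the accepting states of both copies to a new state. It is the only controllable event, and every site controls it. To obtain $K$, delete the $\sigma$-transitions of the first copy. Then $D(\sigma)=P$ and $E(\sigma)=Q$.

\emph{Diagnosis.} Add an event $\$$ observed by all sites and an unobservable event $\tau$. From the accepting states of the first copy, add a path $f\$$ to a new state. From those of the second copy, add a transition $\$$ to that state. Put a $\tau$-loop on every state without outgoing transitions.

For $\Delta\geq1$ we have $F^\Delta=Pf\$\tau^{\Delta-1}\tau^*$, and $H$ consists of $Q\$\tau^*$ and of words without $\$$. No site confuses the latter words with a word of $F^\Delta$. Hence, for $k\geq1$,
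\[
F^\Delta_k=P_kf\$\tau^{\Delta-1}\tau^*,\qquad H^\Delta_k=Q_k\$\tau^*.
\]
Taking $\Delta=0$ only enlarges these sets. \qed
\end{proof}

\subsection{Fixed Level}

\begin{theorem}\label{thm-fixed}
For every fixed $N$, Problem~\ref{prob-given} is NL-complete when $n$ is fixed, and PSPACE-complete when $n$ is part of the input.
\end{theorem}
\begin{proof}
For NL-hardness, take a DFA $A$ and the nodes whose ports all equal $(\star,w)$ with $w\in L(A)$. Then $X_{N+1}=\emptyset$ iff $L(A)=\emptyset$.

For PSPACE-hardness we use Theorem~\ref{thm-kozen}. Index the automata and the sites by $\mathbb Z_n$, and add a letter $\langle j\rangle$ for each $j\in\mathbb Z_n$. For every $j$ and every $w\in L(A_j)$, create two nodes:
\begin{itemize}
\item $x^+(j,w)$, whose $i$-th port is $(+,\langle j+i\rangle w)$;
\item $x^-(j,w)$, whose ports all equal $(-,\langle j\rangle w)$.
\end{itemize}
A DFA of polynomial size accepts the codes. It determines $j$ from the tags and index letters, checks that the $n$ copies of $w$ agree, and runs $A_j$.

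At site $i$, the node $x^+(j,w)$ can only be answered by $x^-(j+i,w)$, and $x^-(j,w)$ only by $x^+(j-i,w)$. So if a node for $w$ is in $X_1$, then every automaton accepts $w$. Conversely, if every automaton accepts $w$, then the $2n$ nodes for $w$ answer one another and belong to every $X_k$. Thus $X_{N+1}\neq\emptyset$ iff the intersection is nonempty. \qed
\end{proof}

\subsection{Two Sites}
Let $\rho$ be a relation between words of equal length, viewed as a directed graph. The port system $X(\rho)$ has two nodes for each edge $(u,v)$, namely
\[
\bigl((-,u),(+,v)\bigr)\qquad\text{and}\qquad\bigl((+,v),(-,u)\bigr).
\]
A DFA for $\rho$ gives a DFA for $X(\rho)$ in polynomial time.

\begin{lemma}\label{lem-walk}
A node belongs to $X(\rho)_k$ iff its edge is the middle edge of a walk with $2k+1$ edges.
\end{lemma}
\begin{proof}
The port $(-,u)$ is answered by one node of each edge entering $u$, and by no other node. The same holds for $(+,v)$ and the edges leaving $v$.

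We argue by induction on $k$, the case $k=0$ being clear. Suppose that a node is in $X(\rho)_{k+1}$. Its edge has a preceding edge and a following edge that are both middles of walks with $2k+1$ edges. So it is preceded by $k+1$ edges and followed by $k+1$ edges. Conversely, each of the three central edges of a walk with $2k+3$ edges is the middle of a walk with $2k+1$ edges. \qed
\end{proof}

\begin{theorem}\label{thm-two}
For $n=2$, Problem~\ref{prob-given} is PSPACE-complete when $N$ is in unary, and EXPSPACE-complete when $N$ is in binary.
\end{theorem}
\begin{proof}
Take $I,J,R$ and $s$ from Lemma~\ref{lem-chain}. Let $r\geq2$ be least such that $m=2^r-1\geq s$. Write $[j]$ for the $r$-bit representation of $j$, least significant bit first.

Let $\rho$ contain the edges $([j]c,[j+1]c')$ with $0\leq j<m$ and $(c,c')\in R$. We also require $c\in I$ if $j=0$, and $c'\in J$ if $j=m-1$. The increment and these two cases can be recognized with $O(r)$ states, so $\rho$ has a DFA of size polynomial in $r$ and $|x|$.

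A walk with $m$ edges must take the counter from $0$ to $m$. It therefore exists iff there is a chain of length $m$. Put $N=2^{r-1}-2$, so that $2(N+1)+1=m$. By Lemmas~\ref{lem-transfer} and~\ref{lem-walk}, the resulting instance is $N$-solvable iff $M$ does not accept $x$.

If $s$ is polynomial in $|x|$, then so is $N$. If $s$ is exponential, then $r$ and the binary length of $N$ are polynomial. \qed
\end{proof}

\subsection{Three or More Sites}
With three sites, a node can use one port to make a claim about a chain and the other two to ask for its halves. This gains an exponential.

\begin{theorem}\label{thm-three}
For every fixed $n\geq3$, and also when $n$ is part of the input, Problem~\ref{prob-given} is EXPSPACE-complete when $N$ is in unary, and 2EXPSPACE-complete when $N$ is in binary.
\end{theorem}
\begin{proof}
Duplicating a site does not change the operator $C$, so it suffices to prove hardness for $n=3$. We index the sites by $\mathbb Z_3$.

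Take $I,J,R$ and $s$ from Lemma~\ref{lem-chain}. Let $h\geq1$ be least such that $r=2^h-1$ satisfies $2^r\geq s$. For $0\leq j\leq r$ and words $c,e$ of equal length, the \emph{claim} $[j,c,e]$ is the $h$-bit representation of $j$ followed by the letter-by-letter pairing of $c$ and $e$. We call $j$ its \emph{rank}. The claim is \emph{true} if $e$ can be reached from $c$ in exactly $2^j$ steps of $R$.

A node \emph{offers} a claim on a port tagged $+$, and \emph{requests} it on a port tagged $-$. For each site $i$, the system $X$ has the following nodes.
\begin{itemize}
\item \emph{Roots.} For $c\in I$ and $e\in J$ of equal length, the node requests $[r,c,e]$ at site $i$.
\item \emph{Inner nodes.} For $1\leq j\leq r$ and any $c,d,e$ of equal length, the node offers $[j,c,e]$ at site $i$. It requests $[j-1,c,d]$ at site $i+1$ and $[j-1,d,e]$ at site $i+2$.
\item \emph{Leaves.} For $(c,e)\in R$, the node offers $[0,c,e]$ at site $i$.
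\end{itemize}
The two remaining ports of a root or a leaf carry the same claim with the tag $\star$. A DFA reads the three claims in parallel. It checks the ranks with $O(h)$ states and the other conditions letter by letter, so its size is polynomial in $h$ and $|x|$.

We prove that $X_{2r+2}\neq\emptyset$ iff there is a chain of length $m=2^r$.

\paragraph{If part.}
Let $c_0,\dots,c_m$ be a chain. Start with a root requesting $[r,c_0,c_m]$. Answer each request $[j,c_a,c_{a+2^j}]$ at the site where it is made. For $j\geq1$ use the inner node with midpoint $c_{a+2^{j-1}}$, and for $j=0$ use a leaf. In the resulting finite set of nodes, every port is answered within the set. Hence the set is contained in every $X_k$.

\paragraph{Only if part.}
First, every claim of rank $j$ offered by a node of $X_j$ is true. For $j=0$ the node is a leaf. For $j\geq1$ it is an inner node, and its two requests are offered by nodes of $X_{j-1}$. They are true by induction, and so is the offered claim.

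Now take a node of $X_{2r+2}$. Unless it is a root, it offers a claim of some rank $j$. This offer is answered in $X_{2r+1}$, either by a root or by an inner node offering a claim of rank $j+1$. Ranks are at most $r$, so repeating the argument at most $r+1$ times gives a root in $X_{r+1}$. Its request $[r,c,e]$ is offered by a node of $X_r$ and is therefore true. Since $c\in I$ and $e\in J$, there is a chain of length $m$.

\medskip

Put $N=2r+1$ and apply Lemma~\ref{lem-transfer}. The instance is $N$-solvable iff $M$ does not accept $x$. If $s$ is exponential in $|x|$, then $N$ is polynomial. If $s$ is doubly exponential, then $h$ and the binary length of $N$ are polynomial. \qed
\end{proof}

\section{Existence of a Level (Problem~\ref{prob-some})}\label{sec-some}

\subsection{Undecidability}

\begin{theorem}\label{thm-undec}
Problem~\ref{prob-some} is r.e.-complete, and hence undecidable, already for two sites.
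\end{theorem}
\begin{proof}
The problem is r.e.\ by Proposition~\ref{prop-upper}. For hardness, take a tiling system. A \emph{row} is a word $t_1\cdots t_\ell\#^j$ with $\ell\geq1$, in which consecutive tiles are horizontally compatible and $\#$ is a padding letter. Let $\rho$ contain an edge between rows
\[
t_1\cdots t_{\ell+1}\#^j\ \longrightarrow\ t'_1\cdots t'_\ell\#^{j+1}
\]
whenever $t'_i$ may be placed above $t_i$ for all $i\leq\ell$. This relation is accepted by a DFA.

A tiling of the plane gives walks of every length. Conversely, each edge removes exactly one tile. So in a walk with $2h$ edges the first $h$ rows have more than $h$ tiles each, and they contain a tiled $h\times h$ square. Thus $\rho$ has arbitrarily long walks iff the system tiles the plane.

By Lemma~\ref{lem-walk}, $X(\rho)_k=\emptyset$ for some $k$ iff the system does not tile the plane. We conclude by Lemma~\ref{lem-transfer} and Theorem~\ref{thm-berger}. \qed
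\end{proof}

\begin{corollary}
No computable function of the size of an instance bounds the least sufficient level, over the instances that have one.
\end{corollary}

\begin{remark}
In the control instances above, every word of $D(\sigma)\cup E(\sigma)$ is removed after finitely many rounds. Moreover, two finite-state observers can always tell $D(\sigma)$ from $E(\sigma)$: each reports its tag and its number of tiles modulo $3$. So the problem remains undecidable on instances that are known to be jointly observable in the sense of~\cite{Tri04}.
\end{remark}

For two sites, the result can be stated without reference to ambiguity levels. Say that $P$ and $Q$ are \emph{separable by a bounded vote} if there are bounded maps $\alpha_i:\Sigma_i^*\to\mathbb Z$ such that $\alpha_1(\pi_1(w))+\alpha_2(\pi_2(w))$ is positive on $P$ and negative on $Q$.

\begin{corollary}\label{cor-vote}
It is undecidable whether two regular languages are separable by a bounded vote of two sites.
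\end{corollary}
\begin{proof}
Form a graph on the disjoint union of $\Sigma_1^*$ and $\Sigma_2^*$. Each $w\in P$ gives an edge from $\pi_1(w)$ to $\pi_2(w)$, and each $w\in Q$ gives an edge from $\pi_2(w)$ to $\pi_1(w)$. The tree $T_k$ is a path, so Lemma~\ref{lem-witness} says that $P_k\cup Q_k\neq\emptyset$ iff this graph has a walk with $2k+1$ edges.

Walks have bounded length iff some bounded integer function $\eta$ strictly decreases along all edges. Such functions correspond to bounded votes through $\alpha_1=\eta$ and $\alpha_2=-\eta$. Now apply Theorem~\ref{thm-undec} to the control instances of Lemma~\ref{lem-transfer}. \qed
\end{proof}

\subsection{Fixed Architectures}
We now fix $\calE$. Plants may use additional unobservable events. In control instances, every site controls every controllable event.

\begin{theorem}\label{thm-arch}
Let $\calE$ be an architecture in which every site observes at least two events. If $\Sigma_i=\Sigma_o$ for some $i$, then Problem~\ref{prob-some} for $\calE$ is in NL. Otherwise it is r.e.-complete.
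\end{theorem}
\begin{proof}
If $\Sigma_i=\Sigma_o$, then $C(X)=\pi_i^{-1}(\pi_i(X))$ for all $X$. For any $P$ and $Q$ we get $\pi_i(P_1)=\pi_i(Q_1)$, so the sequence~\eqref{eq-round} is constant from $k=1$ on. An instance is then solvable at some level iff it is $0$-solvable, and Theorem~\ref{thm-fixed} applies.

Assume now that no site observes all of $\Sigma_o$. We simulate the two-site system $X=X(\rho)$ from the proof of Theorem~\ref{thm-undec}.

\paragraph{Choice of events.}
Say that site $i$ \emph{reads} each two-element subset of $\Sigma_i$. The pairs read by at least one site cover $\Sigma_o$, so no site reads all of them. Take a minimal family $\{a_1,b_1\},\dots,\{a_d,b_d\}$ of such pairs that is not entirely read by any site. Then $d\geq2$. By minimality, for each $l$ there is a site $i_l$ that reads exactly the members of the family other than the $l$-th.

Let $g_1,\dots,g_d$ be binary words of a common length $\ell\geq1$. The word $\langle g_1,\dots,g_d\rangle$ consists of $\ell$ segments. Segment $j$ lists, for $l=1,\dots,d$, the block $a_lb_l$ if the $j$-th bit of $g_l$ is $0$, and the block $b_la_l$ otherwise.

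The projection of a block reveals its bit to the sites that read its pair. For the other sites, it does not depend on the bit. Two facts follow.
\begin{enumerate}
\item Site $i_l$ confuses two such words iff they agree on all components except possibly $g_l$.
\item Every site fails to read some pair $l$, and then confuses any two such words that $i_l$ confuses.
\end{enumerate}
So only the sites $i_1,\dots,i_d$ matter when~\eqref{eq-round} is applied to these words.

\paragraph{Simulation.}
Encode ports as binary words, using distinct blocks of equal length for the tags and letters. For $x\in X$, $\epsilon\in\{0,1\}$ and $\beta=(\beta_3,\dots,\beta_d)\in\{0,1\}^{d-2}$, let
\[
w(x,\epsilon,\beta)=e\,\langle g_1,g_2,\beta_3^\ell,\dots,\beta_d^\ell\rangle.
\]
Here $g_1$ and $g_2$ encode the two ports of $x$ if $\epsilon=0$, and those of $\bar x$ if $\epsilon=1$. The unobservable event $e$ is $p$ if $\epsilon+\beta_3+\dots+\beta_d$ is even, and $q$ otherwise. Let $P$ be the set of these words that start with $p$, and $Q$ the set of those that start with $q$. Both are effectively regular.

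We claim that $w(x,\epsilon,\beta)\in P_k\cup Q_k$ iff $x\in X_k$, and argue by induction on $k$. For $l\geq3$, flipping $\beta_l$ gives a word of the opposite class with the same node $x$. Site $i_l$ confuses the two words, so it imposes no further condition.

Site $i_2$ sees $g_1$ and $\beta$. The words of the opposite class that it confuses with $w(x,\epsilon,\beta)$ are thus exactly the words $w(y,1-\epsilon,\beta)$ such that $y$ answers $x$ on the first port. Site $i_1$ plays the same role for the second port. This is the definition of $X_{k+1}$, which proves the claim.

Hence each of $P_k$ and $Q_k$ is empty iff $X_k$ is. For control, we add an unobservable event $\sigma$ as in Lemma~\ref{lem-transfer}, so that $D(\sigma)=P$ and $E(\sigma)=Q$. This settles that case.

\paragraph{Diagnosis.}
There may be no event observed by all sites, so we replace the marker $\$$ with $z=a_1^{d+1}$. Let the plant generate the prefixes of $Pfz\tau^*\cup Qz\tau^*$. Since the sets decrease with $\Delta$, we may assume $\Delta\geq|z|$. Put
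\[
\hat P_k=P_kfz\tau^{\Delta-|z|}\tau^*,\qquad \hat Q_k=Q_kz\tau^*.
\]
These are the sets obtained by applying~\eqref{eq-round} to $(\hat P_0,\hat Q_0)$. We have $F^\Delta=\hat P_0$ and $H=\hat Q_0\cup U$, where $U$ consists of the prefixes of words of $P\cup Q$ and of the words of $Qa_1^j$ with $j\leq d$.

Every segment contains the same number $\lambda\leq d$ of occurrences of $a_1$, and the same number $\mu\geq1$ of occurrences of $b_1$. The quantity $\mu|w|_{a_1}-\lambda|w|_{b_1}$ equals $\mu(d+1)$ on $F^\Delta$ and is at most $\mu d$ on $U$. A site that reads $\{a_1,b_1\}$ therefore confuses no word of $U$ with a word of $F^\Delta$. So $H^\Delta_1\subseteq\hat Q_0$, and monotonicity gives, for all $k$,
\[
\hat P_{k+1}\subseteq F^\Delta_{k+1}\subseteq\hat P_k,\qquad
\hat Q_{k+1}\subseteq H^\Delta_{k+1}\subseteq\hat Q_k.
\]
The instance is thus solvable at some level iff $X_k=\emptyset$ for some $k$. \qed
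\end{proof}

\section{Conclusion \& Future Work}
Table~\ref{tab-summary} collects the results. They hold for both inference diagnosability and inference observability.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}\hline
Sites & $N$ fixed & $N$ unary & $N$ binary & Some level\\ \hline\hline
$n=2$ & NL & PSPACE & EXPSPACE & r.e.\\ \hline
fixed $n\geq3$ & NL & EXPSPACE & 2EXPSPACE & r.e.\\ \hline
$n$ in the input & PSPACE & EXPSPACE & 2EXPSPACE & r.e.\\ \hline
\end{tabular}
\medskip
\caption{The problem is complete for the class shown in each entry. PSPACE-completeness was known for coobservability~\cite{RYL03} and codiagnosability~\cite{Cas12}.}
\label{tab-summary}
\end{table}

Theorem~\ref{thm-arch} does not cover architectures in which some site observes a single event. For $\Sigma_1=\{a\}$ and $\Sigma_2=\{b\}$, the graph in the proof of Corollary~\ref{cor-vote} is a Presburger-definable graph on two copies of $\mathbb N$. We do not know whether one can decide if the walks of such a graph have bounded length.

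\end{document}
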